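# A short proof of the Koda–Naoe theorem on acyclic 4-manifolds with sphere boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koda and Naoe proved that an acyclic 4-manifold with boundary $S^3$ and connected shadow-complexity at most 2 is diffeomorphic to $D^4$. We give a short proof that uses no enumeration of polyhedra and no earlier classification result. It consists of a counting lemma about three words and one induction, driven by the primeness of 0-surgeries on knots.

## 1. Introduction

All 4-manifolds are smooth, compact and oriented. Homology has integer coefficients, and *acyclic* means having the homology of a point.

A *simple polyhedron* $X$ is a compact connected polyhedron in which the link of each point is a circle, a theta graph, the complete graph $K_4$, an arc or a tripod. Points with link $K_4$ are *vertices*. Points with link a theta graph, $K_4$ or a tripod form the *singular set* $S(X)$. Points with link an arc or a tripod form $\partial X$, and $X$ is *closed* if $\partial X=\emptyset$. The components of $X\setminus S(X)$ are the *regions*, and $X$ is *special* if they are discs.

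A *shadow* of a 4-manifold $M$ is a locally flat simple polyhedron $X\subset M$ onto which $M$ collapses, with $X\cap\partial M=\partial X$. The *connected shadow-complexity* of $M$ is the least $n$ such that $M$ has a shadow with at most $n$ vertices on each component of its singular set [KMN].

**Theorem 1** (Koda–Naoe [KN, Theorem 2.1]). *Let $M$ be an acyclic 4-manifold with $\partial M\cong S^3$ and connected shadow-complexity at most 2. Then $M$ is diffeomorphic to $D^4$.*

Since $D^2$ is a shadow of $D^4$, no such manifold has connected shadow-complexity 1 or 2.

### Previous work

Costantino [C] proved the case of special shadows with at most one vertex. Naoe [N] proved the case of shadows without vertices, with no hypothesis on $\partial M$.

The only proof of Theorem 1 that I know is that of [KN]. (Numbering and comparisons refer to the arXiv text; I have not compared the journal version.) It lists the 181 special polyhedra with one or two vertices, selects the 18 acyclic ones, and finds cancelling handles in each. To reach general shadows, it uses moves that make a shadow closed, Naoe's theorem, a theorem of Ikeda [I] on acyclic polyhedra without vertices, and an induction with two cases, one of which is excluded using a labelled tree.

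### What is new

* The enumeration is replaced by a short count, Lemma 2.
* The passage to general shadows is a single induction, Theorem 4. Its key observation is that deleting a disc from any region leaves a 4-manifold with prime boundary. The moves, the labelled tree, and the theorems of Naoe and Ikeda are not needed.
* Theorem 4 uses only three numerical and combinatorial properties of a decomposition. The decomposition need not come from a shadow.

I keep two ideas from [KN]: cancel all but one pair of handles and apply Property R, and trade a piece known to be a ball for a local knot. Step 1 in Section 3 is a version of homological lemmas of Ikeda and Naoe, and is proved here.

Sections 2–4 contain the whole proof of Theorem 1. Section 5 is a supplement on the general "cancellation condition" of [KN].

### Quoted results

We use elementary handle calculus [GS] and Turaev's description of the neighbourhood of a shadow, recalled in Section 4. We use the classical facts that $S^1\times S^2$ is prime and that every connected summand of $S^3$ is $S^3$. We also use the following two theorems. The first is the one on which [KN] also rests.

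* **Gabai** [G, Corollary 8.3]. The result of 0-surgery on a nontrivial knot in $S^3$ is irreducible.
* **Laudenbach–Poénaru** [LP]. Every diffeomorphism of $S^1\times S^2$ extends over $S^1\times D^3$.

## 2. Two lemmas

An *occurrence* of a generator $x$ in a word is a letter $x$ or $x^{-1}$.

**Lemma 2.** *Let $R_1,R_2,R_3$ be cyclically reduced words in three generators. Suppose that each generator occurs at most three times in total, and that the matrix of exponent sums has determinant $\pm1$. Then there are generators $a,b$ and words $R,R'$ among the $R_i$ such that*

$$a\text{ occurs exactly once in }R,\qquad b\text{ does not occur in }R,\qquad b\text{ occurs exactly once in }R'.$$

*Proof.* Index the rows of the matrix by the generators. Modulo 2, the entries count occurrences, and the rows are independent.

Call a generator $x$ *heavy* if it occurs three times in one word. Its row then has a single nonzero entry, which must be $\pm1$. So that word contains both $x$ and $x^{-1}$. Being cyclically reduced, it has at least two letters other than $x^{\pm1}$. Two heavy generators would lie in different words, since their rows differ modulo 2. The third generator would then occur at least four times, which is impossible.

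Hence there are two generators $x,y$ that are not heavy. Call the third $z$. Some $2\times2$ minor of the rows of $x$ and $y$ is odd. So, after renumbering the words, $x$ occurs an odd number of times in $R_1$ and $y$ an odd number of times in $R_2$. Both numbers equal 1, because $x$ and $y$ are not heavy. If $y$ is absent from $R_1$, or $x$ from $R_2$, we are done.

Otherwise $x$ and $y$ both occur in both $R_1$ and $R_2$. They do not both occur in $R_3$, for then both rows would be $(1,1,1)$ modulo 2. By symmetry, assume $y$ is absent from $R_3$. If $x$ occurs in $R_3$, it does so exactly once, and we put $a=x$. If not, $R_3$ is a power of $z$, the determinant forces $R_3=z^{\pm1}$, and we put $a=z$. In either case take $R=R_3$, $b=y$ and $R'=R_2$. ∎

The second lemma records two standard consequences of Gabai's theorem.

**Lemma 3.** *Let $M$ be obtained from $W$ by attaching one 2-handle. Suppose that $\partial M\cong S^3$ and that $H_1(\partial W)$ is infinite.*

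*(a) The manifold $\partial W$ is prime.*

*(b) If $W\cong S^1\times D^3$, then $M\cong D^4$.*

*Proof.* The manifold $\partial W$ is obtained from $\partial M\cong S^3$ by surgery on the belt circle $J$ of the handle. The coefficient is 0 because $H_1(\partial W)$ is infinite. By Gabai's theorem, either $\partial W$ is irreducible, or $J$ is trivial and $\partial W\cong S^1\times S^2$. This proves (a).

In (b), $\partial W$ is reducible, so $J$ is trivial. The attaching circle $K$ of the handle is the core of the surgery solid torus. Hence $(\partial W,K)\cong(S^1\times S^2,S^1\times\mathrm{pt})$. By [LP], this extends to a diffeomorphism $W\cong S^1\times D^3$. The 2-handle now cancels the 1-handle, whatever its framing. ∎

## 3. Attaching surfaces to 1-handlebodies

A *block* is a 4-ball with finitely many 1-handles attached. A *surface decomposition* of a 4-manifold is an expression

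$$M=H\cup E_1\cup\dots\cup E_m$$

of the following kind. The manifold $H$ is a disjoint union of blocks. Each $E_j$ is a $D^2$-bundle over a compact connected surface $F_j$ with nonempty boundary, possibly nonorientable. The $E_j$ are disjoint, and $E_j$ is glued to $\partial H$ along the solid tori lying over $\partial F_j$.

The cores of these solid tori are the *attaching circles*. Each spells a cyclic word in the 1-handles of its block, which records its passages over them without any cancellation. The decomposition is *small* if:

1. each block has at most three 1-handles;
2. the attaching circles pass over each 1-handle at most three times in total;
3. the word of each attaching circle is cyclically reduced.

Knotting, linking and framings are unrestricted.

The surface $F_j$ is built on a collar of its boundary with 1-handles and one 2-handle. The bundle $E_j$ is trivial over each of these handles, so it contributes 4-dimensional handles of the same indices. Thus a manifold with a surface decomposition is a *2-handlebody*: it has only handles of index at most 2. Turning the handles upside down shows that, for a connected 2-handlebody $N$, the boundary $\partial N$ is connected and $H_1(\partial N)\to H_1(N)$ is onto.

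**Theorem 4.** *If an acyclic 4-manifold $M$ with $\partial M\cong S^3$ has a small surface decomposition, then $M\cong D^4$.*

*Proof.* We use induction on the number of surfaces $F_j$ that are not discs.

**Base case.** Suppose every $E_j$ is a 2-handle. Since $M$ is connected, there is just one block. Since $\chi(M)=1$, there are as many 2-handles as 1-handles. By adding cancelling pairs, we may assume there are three of each. The matrix of exponent sums presents $H_1(M)=0$, so Lemma 2 gives $a,b,R,R'$.

Slide the other 2-handles over the 2-handle $R$ until they miss the 1-handle $a$, and cancel $a$ with $R$. Since $R$ misses $b$, the handle $R'$ still passes over $b$ exactly once. Cancel $b$ with $R'$. What remains is $S^1\times D^3$ with one 2-handle attached, so $M\cong D^4$ by Lemma 3(b).

**Inductive step.** Suppose $F=F_1$ is not a disc. Let $K_1,\dots,K_k$ be its attaching circles, and put $N=H\cup E_2\cup\dots\cup E_m$. Each component of $N$ inherits a small decomposition with fewer non-disc surfaces.

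*Step 1: the homology of $N$.* Acyclicity of $M$ and excision give

$$H_i(F,\partial F)\cong H_i(M,N)\cong\widetilde H_{i-1}(N).\tag{$*$}$$

For $i=1$, this isomorphism is the composite

$$H_1(F,\partial F)\longrightarrow\widetilde H_0(\partial F)\longrightarrow\widetilde H_0(N).$$

The first map is onto because $F$ is connected, so both maps are bijective. The kernel of the first map is $H_1(\widehat F)$, where $\widehat F$ is $F$ capped off with discs. Hence $F$ is a sphere with $k$ holes. Bijectivity of the second map says that $N$ has exactly $k$ components $N_1,\dots,N_k$, with $K_i\subset\partial N_i$.

Now $(*)$ gives $H_1(N)\cong\mathbb Z$ and $H_i(N)=0$ for $i\ge2$. After renumbering, $H_1(N_1)\cong\mathbb Z$ and $N_2,\dots,N_k$ are acyclic.

*Step 2: $N_2,\dots,N_k$ are balls.* The planar surface $F$ consists of a collar of its boundary, $k-1$ bands joining the first boundary circle to the others, and one disc. Choose the feet of the bands away from the 1-handles of $H$. The bands thicken to 1-handles and the disc to a 2-handle $h$, so

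$$M=W\cup h,\qquad W=N_1\natural\cdots\natural N_k,\qquad \partial W=\partial N_1\#\cdots\#\partial N_k .$$

The group $H_1(\partial N_1)$ maps onto $H_1(N_1)$, so it is infinite. By Lemma 3(a), $\partial W$ is prime. Since $\partial N_1\not\cong S^3$, it follows that $\partial N_i\cong S^3$ for all $i\ge2$. By induction, $N_i\cong D^4$ for all $i\ge2$.

*Step 3: replacing $F$ by a disc.* By Step 2, $W$ is $N_1$ with 4-balls glued on along small 3-balls of $\partial N_1$, centred at points of $K_1$. Absorbing these 4-balls gives a diffeomorphism $W\to N_1$ that is the identity away from them. It takes the attaching circle of $h$ to $K_1$ with local knots tied in it. This circle lies in $\partial H$, misses the other attaching solid tori, and spells the same word as $K_1$.

Thus $M\cong N_1\cup(\text{2-handle})$ has a small decomposition with fewer non-disc surfaces. By induction, $M\cong D^4$. ∎

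## 4. Proof of Theorem 1

Let $X$ be a shadow of $M$ with at most two vertices on each component of $S(X)$. Regard $S(X)$ as a graph. Its nodes are the vertices of $X$ (valence 4), the points of $S(X)\cap\partial X$ (valence 1), and one chosen point on each circle component (valence 2). Let $U$ be a regular neighbourhood of $S(X)$ in $X$. The closure of $X\setminus U$ consists of compact surfaces $F$, one for each region. None is a closed surface, since it would then be all of the acyclic space $X$.

We recall the standard description of $M$ as a thickening of $X$ ([T, Chapter IX]; see also [CT, §3]). The manifold $M$ is the union of a thickening $H$ of $S(X)$ and a $D^2$-bundle $E_F$ over each $F$. The manifold $H$ has a 0-handle for each node and a 1-handle for each edge. The bundle $E_F$ is glued to $\partial H$ along its part over $F\cap U$. The curves $F\cap U$ pass over the 1-handles exactly as they run along the edges of $S(X)$.

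Let $N$ be the union of $H$ and those $E_F$ with $F\cap\partial X=\emptyset$. Every other $F$ has free boundary, so it is built on a collar of $F\cap U$ with 0- and 1-handles only. Hence $M$ is obtained from $N$ by adding 0- and 1-handles. Since $M$ is connected and $H_1(M)=0$, it is the boundary connected sum of the components of $N$, or is $D^4$ if $N$ is empty. Therefore each component of $N$ is acyclic and has boundary $S^3$.

Choose a maximal tree in each component $S$ of $S(X)$, and merge the handles over that tree into one 4-ball. This gives a surface decomposition of $N$. We check that it is small.

1. The block of $S$ has $b_1(S)=1+\sum_v\left(\tfrac12\deg v-1\right)\le3$ one-handles, where $v$ runs over the nodes of $S$.
2. Three sheets of $X$ meet along each edge, so at most three strands pass over each 1-handle.
3. Each attaching circle follows a closed walk in $S$. This walk never backtracks, because at a node each sheet joins two different half-edges. Cyclically consecutive letters $e,e^{-1}$ in its word would come from a subwalk $e\,p\,e^{-1}$, with $p$ a closed path in the tree. As $p$ does not backtrack, it is constant. Then the walk backtracks along $e$, a contradiction.

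By Theorem 4, every component of $N$ is $D^4$. Hence $M\cong D^4$. ∎

## 5. Supplement: the cancellation condition

Koda and Naoe deduce Theorem 1 from a criterion with no bound on the number of vertices [KN, Theorem 2.11]. Our induction gives such a criterion too, but with a hypothesis on every component of $S(X)$. We prove it and then explain the difference.

A family of words *contains $n$ cancelling pairs* if it has members $R_1,\dots,R_n$, and there are generators $x_1,\dots,x_n$, such that $x_i$ occurs exactly once in $R_i$ and $x_j$ does not occur in $R_i$ for $j>i$.

Let $X$ be a closed shadow of an acyclic 4-manifold. Let $S$ be a component of $S(X)$ with $n$ vertices, and let $U_S$ be its regular neighbourhood in $X$. Step 1 above uses only acyclicity, and applies to discs too. It shows that each circle of $\partial U_S$ separates $X$, and that the side containing $S$ has Euler characteristic 0 or 1. Call the circle *essential* in the first case. The other side then has Euler characteristic 1 for an essential circle, and 0 otherwise. Since $\chi(U_S)=-n$ and $\chi(X)=1$, exactly $n+1$ circles of $\partial U_S$ are essential.

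**Theorem 5.** *Let $M$ be acyclic with $\partial M\cong S^3$, and let $X$ be a closed shadow of $M$. Suppose that for each component $S$ of $S(X)$, with $n$ vertices say, the words of the essential circles of $\partial U_S$ contain $n$ cancelling pairs, for some maximal tree of $S$. Then $M\cong D^4$.*

*Proof.* In any surface decomposition of an acyclic manifold, call an attaching circle of $E_j$ essential if, after $E_j$ is deleted, it lies on a component of Euler characteristic 0. Repeat the proof of Theorem 4, replacing "small" by this condition: on each block with $r\geq1$ one-handles, the words of the essential circles contain $r-1$ cancelling pairs. The decomposition given by $X$ satisfies it.

In the base case, cancel these pairs in order and apply Lemma 3(b).

In the inductive step, $K_1$ is essential and $K_2,\dots,K_k$ are not. Passing from $M$ to $N_i$ (for $i\ge2$), or to $N_1\cup(\text{2-handle})$, deletes or replaces a connected piece attached along one solid torus. It does not change the total Euler characteristic. So the essential circles of the surviving surfaces are unchanged. The circle of the new 2-handle is essential and has the word of $K_1$. The condition is therefore inherited, and the induction goes through. ∎

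When $\partial U_S$ has exactly $n+1$ circles, our hypothesis on $S$ is precisely the cancellation condition of [KN]. As worded there, the condition asks nothing of components with more than $n+1$ circles. With that wording, it does not restrict $M$ at all.

**Proposition 6.** *Every acyclic 2-handlebody $M$ has a closed shadow in which the hypothesis of Theorem 5 holds for each component $S$ having $n$ vertices and exactly $n+1$ circles in $\partial U_S$.*

*Proof.* By [T], $M$ has a closed special shadow $X_0$ with $q\ge1$ vertices. Its singular set is connected, and it has $q+1$ regions because $\chi(X_0)=1$. Near an interior point of an edge, $X_0$ lies in a 3-ball and divides it into three chambers.

Inside one chamber, place a copy $P$ of Bing's house, a special spine of the 3-ball with two vertices. Join $X_0$ to $P$ by a solid cylinder $D\times[0,1]$ in the chamber. Take $D\times0\subset X_0$ to be a small disc bisected by the edge, and $D\times1$ to be a disc in a region of $P$.

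The resulting polyhedron collapses onto $X_0\cup(\text{arc})\cup P$, so its regular neighbourhood is $M\natural D^4\cong M$. Starting from the free face $D\times1$, it also collapses onto

$$X=X_0\cup(\partial D\times[0,1])\cup\bigl(P\setminus(\operatorname{int}D\times1)\bigr).$$

This is a closed, locally flat simple polyhedron, and hence a shadow of $M$.

Its singular set has two components. The first is $S(P)$, which has two cancelling pairs by Lemma 2. The second is $S(X_0)\cup(\partial D\times0)$, which has $n=q+2$ vertices. Its neighbourhood has $q+4=n+2$ boundary circles: $q+1$ in the old regions, two in the halves of $D\times0$, and one in the tube. So nothing is required of it. ∎

Read literally, [KN, Theorem 2.11] is therefore equivalent to the assertion that *every* acyclic 2-handlebody with boundary $S^3$ is $D^4$. That is the question posed in the introduction of [KN]. As far as I know it is open (compare [BZ, Remark 3.3]), and I do not claim it. The induction in [KN] does not establish it, because it applies the inductive hypothesis to pieces that are not closed. Theorem 5 is a corrected form of the criterion. Theorem 1 is unaffected, and is proved in full above.
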